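\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\te}{\tau_{\mathrm{eff}}}
\newcommand{\DE}{D_{\mathrm E}}
\newcommand{\DEI}{D_{\mathrm{EI}}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\zd}{\,\mathrm d}

\title{A sharp speed limit for energy dissipative time-stepping methods\\ for gradient flow problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stabilized schemes for gradient flows dissipate the original energy for every step size, but they lag behind the flow when the step is large. We prove that this lag is unavoidable and find its exact size. The barrier applies to every scheme that samples the nonlinear force at finitely many states and dissipates the energy for all potentials with $-\mu\le F''\le\ell$, whatever its order, stabilization and step sizes. For linear schemes with $s$ evaluations and an energy law at all stages, the largest effective time step at unit mobility is exactly $\ell^{-1}(\theta_1+\cdots+\theta_s)$, where $\theta_0=0$ and $\theta_j=1+\sqrt{1+\ell\theta_{j-1}^2/(\ell+\mu)}$. For $\mu=\ell$ this is $4s/\ell$ up to a bounded term. An explicitly given implicit-explicit Runge-Kutta method attains the bound for every $s$. For the Allen-Cahn and Cahn-Hilliard equations with interface width $\epsilon$, every scheme covered by the barrier that has a bounded number of stages, or an energy law at all stages, needs at least a constant times $\epsilon^{-2}$ evaluations to sweep an interface through a fixed volume. The exponent is optimal for the Allen-Cahn equation.
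\end{abstract}

\section{Introduction}

This paper determines how far an energy dissipative method can advance the gradient flow
\begin{align}\label{flow}
 u'(t)=M\,\nabla E_F(u),\qquad E_F[u]:=\tfrac12\inner{u,Lu}+\inner{F(u),1},\qquad \nabla E_F(u)=Lu+F'(u),
\end{align}
for a given amount of work. The functions live on a finite grid $\Omega$ with positive quadrature weights, and $\inner{u,v}=\int_\Omega uv\zd x$ is the discrete $L^2$ inner product. The operator $L$ is self-adjoint and positive semi-definite, and $M$ is self-adjoint and negative definite. In Subsection \ref{sub:frame} and Section \ref{sec:interface}, $\Omega$ may also be a bounded domain with Lebesgue measure. With $\|v\|_{-1}^2:=\inner{(-M)^{-1}v,v}$, solutions obey the original energy dissipation law
\begin{align}\label{law}
 \frac{\zd}{\zd t}E_F[u]=-\|u'\|_{-1}^2 .
\end{align}
For $\mu,\ell\ge0$, let $\cF(\mu,\ell)$ be the class of potentials $F=F(x,u)$ whose derivative $F'=\partial_uF$ is Lipschitz in $u$, with
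\begin{align*}
 -\mu\le F''\le\ell\quad\text{almost everywhere.}
\end{align*}
On a domain we also require measurability, $F(\cdot,0)\in L^1$ and $F'(\cdot,0)\in L^2$. The usual Lipschitz assumption is the case $\mu=\ell$. Allowing $F$ to depend on $x$ is only a convenience, see Lemma \ref{lem:homog}.

The standard way to keep the energy decreasing with linear solves is stabilization. Put $L_\kappa:=L+\kappa I$ and $g_\kappa(u):=\kappa u-F'(u)$. An implicit-explicit Runge-Kutta (IERK) method with $s$ implicit stages sets $U^0=u^{n-1}$, $u^n=U^s$ and
\begin{align}\label{ierk}
 U^i=U^0+\tau M\sum_{j=0}^{i}a_{ij}L_\kappa U^j-\tau M\sum_{j=0}^{i-1}\hat a_{ij}g_\kappa(U^j),\qquad 1\le i\le s,
\end{align}
where $a_{ii}\ge0$, $\hat a_{ii}:=0$ and $\sum_ja_{ij}=\sum_j\hat a_{ij}$. Since $g_\kappa(U)=L_\kappa U-\nabla E_F(U)$, this is the same as
\begin{align}\label{ierk2}
 U^i-U^0=\tau M\sum_{j=0}^{i}(a_{ij}-\hat a_{ij})L_\kappa(U^j-U^0)+\tau M\sum_{j=0}^{i-1}\hat a_{ij}\nabla E_F(U^j).
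\end{align}
Solving stage by stage gives
\begin{align}\label{linear}
 U^i=U^0-\sum_{j=0}^{i-1}P_{ij}\nabla E_F(U^j),\qquad 1\le i\le s,
\end{align}
with linear operators $P_{ij}$ that do not depend on $F$. We call any method of the form \eqref{linear} a \emph{linear scheme}. Equilibrium-preserving explicit exponential Runge-Kutta methods have this form too.

Unconditional decay of the original energy was proved for IERK methods by Fu, Tang and Yang \cite{FTY}, for exponential methods in \cite{FY,FSY,LW}, and for convex splitting methods in \cite{Eyre,SLL}. Step size conditions for methods without stabilization are given in \cite{HL,QZZ}, and modified energies for multistep methods in \cite{QWWX}. Liao, Wang and Wen \cite{LWW} asked to what extent IERK methods reproduce \eqref{law}. They introduced an average dissipation rate for these methods and sought methods that keep it near $1$ over a wide range of steps. In their tests the discrete energy curves drifted from the reference curve as $\tau$ and $\kappa$ grew, and methods of lower order sometimes did better. They left open how small the main term of their rate can be, and how methods of different orders should be compared.

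Such a drift is known for individual schemes. Xu, Li, Wu and Bousquet \cite{XLWB} showed that first-order convex splitting for the Allen-Cahn equation is the backward Euler method with a step smaller than $\epsilon^2$. Dondl, Onwunta, Striet and Wojtowytsch \cite{DOSW} proved that the effective step of this splitting scales like $\epsilon^2$ for several classes of potentials, so that it freezes interfaces. That is the closest earlier result to Section \ref{sec:interface}. Formal asymptotics for the number of steps needed by several schemes appear in \cite{CLPW}, and further examples of delay in \cite{LiWang}. Each of these works starts from the formula of a particular scheme. They leave room for the hope that more stages, a higher order, a better stabilization or adaptive steps could remove the delay.

We show that the delay follows from the energy law itself, when that law holds on a whole class $\cF(\mu,\ell)$. There are three main results.
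\begin{enumerate}
\item A scheme that samples $F'$ at $s$ states and never increases the energy must dissipate too much. For every potential strictly inside the class, every step satisfies
\[
 E_F[u^{n-1}]-E_F[u^n]\ge\frac{\eta}{2s}\|u^n-u^{n-1}\|^2,
\]
where $\eta>0$ depends only on the distance of $F''$ from $-\mu$ and $\ell$ (Theorem \ref{thm:forced} and Corollary \ref{cor:rate}).
\item We find the exact largest effective step of a linear scheme with an energy law at all stages, for every $s$, $\mu$ and $\ell$, and an IERK method that attains it (Theorems \ref{thm:limit} and \ref{thm:opt}).
\item Moving an Allen-Cahn or Cahn-Hilliard interface through a fixed volume takes at least a constant times $\epsilon^{-2}$ evaluations of $F'$, however the steps are chosen (Theorem \ref{thm:interface}).
\end{enumerate}
The tools come from optimization. Altering a function between the points that an algorithm has sampled is the resisting oracle argument of Nemirovski and Yudin \cite{NY}; one-dimensional nonconvex examples of this type are used in \cite{CGT,RGP}. The optimal method is found by summing interpolation inequalities, as in performance estimation \cite{DT,THG}, and its recursion resembles those of Nesterov \cite{Nes} and of Kim and Fessler \cite{KF}. Those works concern convergence to minimizers or stationary points. To our knowledge, the three results above are new.

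Section \ref{sec:forced} proves the forced dissipation. Section \ref{sec:step} treats the effective step and the optimal methods, and Section \ref{sec:interface} treats interfaces. The last section collects conclusions and open issues.

\section{Forced dissipation of sampling schemes}\label{sec:forced}

\subsection{The theoretical framework}\label{sub:frame}

In this subsection the term $\frac12\inner{u,Lu}$ in $E_F$ may be replaced by any fixed functional $E_0[u]$ that is finite at the states considered. A scheme may use $E_0$, $M$, $\tau$, $\mu$ and $\ell$ in any way. The argument has three steps.

\paragraph{(1) Record the samples.}
A \emph{run} consists of a starting state $u^-$, a final state $u^+$ and a finite family $\cU$ of states, called samples. It can be one time step or a whole computation. A scheme specifies which runs are admitted for each potential. We call it a \emph{sampling scheme} if a run admitted for $F$ is also admitted for every $\tilde F$ such that
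\begin{align}\label{sampling}
 \tilde F'(x,\cdot)=F'(x,\cdot)\ \text{ in a neighbourhood of }U(x),\qquad\text{for a.e. $x$ and all }U\in\cU .
\end{align}
Linear schemes are sampling schemes with $\cU=\{U^0,\dots,U^{s-1}\}$. So are multistep methods with given starting values, Rosenbrock methods, and implicit Runge-Kutta methods when every solution of the stage equations is admitted. Convex splitting methods are included by putting the convex part into $E_0$.

A scheme is \emph{dissipative} on $\cF(\mu,\ell)$ if $E_F[u^+]\le E_F[u^-]$ for all $F\in\cF(\mu,\ell)$ and all admitted runs. It is \emph{stage-dissipative} if also $E_F[U]\le E_F[u^-]$ for all $U\in\cU$. The second property is the energy law at all stages established in \cite{LWW}. Both refer to fixed values of $\tau$ and $\kappa$. A step \emph{has at most $s$ samples} if $\cU$ contains at most $s-1$ states other than $u^\pm$.

\paragraph{(2) Hide a hill between the samples.}
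Let $\ell',\mu'\ge0$, not both zero, and put $\eta:=\ell'\mu'/(\ell'+\mu')$.

\begin{lemma}\label{lem:hill}
For $a<b$, define $h_{a,b}$ by $h_{a,b}(a)=0$ and
\[
 h_{a,b}'(u)=\max\big\{0,\min\{\ell'(u-a),\,\mu'(b-u)\}\big\}.
\]
Then $-\mu'\le h_{a,b}''\le\ell'$, the function is constant on each side of $(a,b)$, and $h_{a,b}(b)=\frac\eta2(b-a)^2$.
\end{lemma}
\begin{proof}
The graph of $h_{a,b}'$ is a triangle with base $[a,b]$, slopes $\ell'$ and $-\mu'$, and height $\eta(b-a)$.
\end{proof}

We say that $F\in\cF(\mu,\ell)$ \emph{has margin $\eta$} on a closed interval $\cI\subset\mathbb R$ if $\eta=\ell'\mu'/(\ell'+\mu')$ for some $\ell',\mu'>0$ with
\[
 -\mu+\mu'\le F''\le\ell-\ell'\quad\text{on }\Omega\times\cI .
\]
Let $\pi$ be the nearest-point projection of $\mathbb R$ onto $\cI$.

\paragraph{(3) Compare the energies.}
The next theorem allows a defect $\Lambda$ in the energy law, so that it also applies to modified energies.

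\begin{theorem}\label{thm:forced}
Consider a run of a sampling scheme for a potential $F\in\cF(\mu,\ell)$ that has margin $\eta$ on $\cI$. Suppose that, for some $\Lambda\ge0$,
\begin{align}\label{defect}
 E_{\tilde F}[u^+]\le E_{\tilde F}[u^-]+\Lambda\quad\text{for every $\tilde F\in\cF(\mu,\ell)$ for which this run is admitted.}
\end{align}
Let $\nu(x)$ be the number of samples whose value at $x$ lies strictly between $\pi u^-(x)$ and $\pi u^+(x)$. Then
\begin{align}\label{forced}
 E_F[u^-]-E_F[u^+]+\Lambda\ge\frac\eta2\int_\Omega\frac{|\pi u^+-\pi u^-|^2}{1+\nu}\zd x .
\end{align}
\end{theorem}
\begin{proof}
Fix $0<\rho<1$ and a point $x$ with $\pi u^-(x)<\pi u^+(x)$. The sample values cut $[\pi u^-(x),\pi u^+(x)]$ into at most $1+\nu(x)$ intervals. Shrink each interval about its midpoint by the factor $\rho$, and let $h(x,\cdot)$ be the sum of the hills of Lemma \ref{lem:hill} over the shrunken intervals. If $\pi u^-(x)>\pi u^+(x)$, use the same construction in the variable $-u$. If the two values agree, put $h(x,\cdot)=0$. The function $h$ is a Borel function of $u$ and of the values of $u^\pm$ and the samples at $x$. Also $|h|\le C|u^+-u^-|^2$ and $|h'|\le C|u^+-u^-|$, so the integrability requirements hold.

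For each $x$, the derivatives of the hills have disjoint supports. These supports lie in $\cI$ and contain no sample value. Hence $\tilde F:=F+h$ belongs to $\cF(\mu,\ell)$ and satisfies \eqref{sampling}, so the run is admitted for $\tilde F$. All the hills lie between $u^-(x)$ and $u^+(x)$ and rise towards $u^+(x)$. By the Cauchy-Schwarz inequality,
\[
 h(x,u^+(x))-h(x,u^-(x))\ge\frac{\rho^2\eta}{2}\,\frac{|\pi u^+(x)-\pi u^-(x)|^2}{1+\nu(x)} .
\]
Integrate, apply \eqref{defect} to $\tilde F$, and let $\rho\to1$.
\end{proof}

\subsection{Realized dissipation rate}

For a step with $u^n\ne u^{n-1}$, define the \emph{realized dissipation rate}
\[
 \mathcal R^n:=\tau\,\frac{E_F[u^{n-1}]-E_F[u^n]}{\|u^n-u^{n-1}\|_{-1}^2}.
\]
By \eqref{law}, the exact flow has $\mathcal R^n\ge1$, with equality when $u'$ is constant during the step. For slow motions the correct value is therefore close to $1$ even when $\tau$ is large.

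\begin{corollary}\label{cor:rate}
Let a sampling scheme with at most $s$ samples per step be dissipative on $\cF(\mu,\ell)$, and let $F$ have margin $\eta$ on $\mathbb R$. Then
\begin{align}\label{over}
 E_F[u^{n-1}]-E_F[u^n]\ge\frac\eta{2s}\|u^n-u^{n-1}\|^2 .
\end{align}
If $-M\ge mI$ with $m>0$, then $\mathcal R^n\ge\eta m\tau/(2s)$.
\end{corollary}
\begin{proof}
Use Theorem \ref{thm:forced} with $\Lambda=0$, $\cI=\mathbb R$ and $\nu\le s-1$. For the last claim, use $m\|v\|_{-1}^2\le\|v\|^2$.
\end{proof}

Thus no choice of coefficients keeps the realized rate near $1$ once $m\tau\gg s/\eta$. To compare this with \cite{LWW}, let $A_{\mathrm I}=(a_{ij})_{i,j=1}^s$ and $A_{\mathrm E}=(\hat a_{i,j-1})_{i,j=1}^s$, assume that $A_{\mathrm E}$ is invertible, and let $J$ be the lower triangular matrix of ones. Put
\begin{align}\label{Dmat}
 \DE:=A_{\mathrm E}^{-1}J,\qquad \DEI:=A_{\mathrm E}^{-1}A_{\mathrm I}J-J+\tfrac12I .
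\end{align}
By \cite[Corollary 2.1]{LWW}, the method \eqref{ierk} has an energy law at all stages, for every $\tau$, if $|F''|\le\ell$, $\kappa\ge2\ell$ and the symmetric parts of $\DE$ and $\DEI$ are positive semi-definite. The average dissipation rate of \cite{LWW} is $\frac1s\operatorname{tr}\DE$ plus a multiple of $\tau\operatorname{tr}\DEI$, and the smallest possible value of the first term is asked for there.

Without a constraint on the order, its infimum is $0$. Indeed, take the first-order methods
\[
 A_{\mathrm I}=A_{\mathrm E}=\begin{pmatrix}a&0\\1-a&a\end{pmatrix},\qquad a>\tfrac14 .
\]
Then $\DEI=\frac12I$, the symmetric part of $\DE^{-1}$ has eigenvalues $\frac12$ and $2a-\frac12$, and $\frac12\operatorname{tr}\DE=1/a$. Corollary \ref{cor:rate} holds for these methods as for all others, so a small trace does not remove the excess dissipation.

\subsection{Potentials that do not depend on $x$}

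The hills above depend on $x$, while energy laws are often stated only for non-negative potentials $F(u)$. For linear schemes on the usual grids, the two statements are equivalent.

\begin{lemma}\label{lem:homog}
Let $\ell>0$. Suppose that $L$ has an eigenvector $K$ with pairwise distinct entries and eigenvalue $\lambda<\mu$. If a linear scheme is dissipative, or stage-dissipative, for all starting states and all non-negative $x$-independent potentials in $\cF(\mu,\ell)$, then it has the same property on all of $\cF(\mu,\ell)$.
\end{lemma}
\begin{proof}
Let $U^0,\dots,U^s$ be the stages for some $F\in\cF(\mu,\ell)$, and choose $R>\max_{i,x}|U^i(x)|$. For large $t$ the intervals $[tK(x)-R,\,tK(x)+R]$, $x\in\Omega$, are disjoint. On them define
\[
 f(tK(x)+w):=F'(x,w)-t\lambda K(x),\qquad |w|\le R .
\]
Interpolate linearly between consecutive intervals, and extend with slope $\ell$ on the two remaining half-lines. As $t\to\infty$, the interpolating slopes tend to $-\lambda\in(-\mu,\ell)$. So for large $t$, a suitable primitive $\hat F$ of $f$ is a non-negative $x$-independent member of $\cF(\mu,\ell)$.

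On the cube $\max_x|w(x)|<R$ we have $\nabla E_{\hat F}(tK+w)=\nabla E_F(w)$. Hence $E_{\hat F}[tK+w]-E_F[w]$ is constant there. By \eqref{linear}, the stages for $\hat F$ starting from $tK+U^0$ are $tK+U^i$. The energy inequalities for $\hat F$ are therefore those for $F$.
\end{proof}

For example, take $L=-\epsilon^2\Delta_h$ on a uniform $2\pi$-periodic grid, with the Fourier or the standard difference Laplacian, and $\epsilon^2<\mu$. The functions $\cos x_i$ and $\sin x_i$ lie in one eigenspace, with eigenvalue at most $\epsilon^2$, and they separate the grid points. A generic combination of them serves as $K$.

\section{Effective time steps of linear schemes}\label{sec:step}

\subsection{The exact upper bound}

In this section $\ell>0$ and $q:=\ell/(\ell+\mu)\in(0,1]$. Let $v\ne0$ satisfy $Lv=0$ and $Mv=-mv$, and let it be an eigenvector of every $P_{ij}$ in \eqref{linear}. The last condition is automatic for IERK and exponential methods. The constant function in the Allen-Cahn equation is the basic example.

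For the potential $F_v(x,u):=-v(x)u$, the solution of \eqref{flow} starting from $0$ is the steady drift $u(t)=mtv$. The scheme produces stages $U^k=t_kv$ with $t_0=0$. Its \emph{effective time step} is
\[
 \te:=t_s/m ,
\]
the time that the exact flow takes to cover the same distance. Define
\begin{align}\label{theta}
 \theta_0:=0,\qquad \theta_j:=1+\sqrt{1+q\theta_{j-1}^2},\qquad \sigma_s:=\theta_1+\dots+\theta_s .
\end{align}

\begin{lemma}\label{lem:sigma}
The sequence $\theta_j$ is increasing. If $\mu>0$, then
\begin{align}\label{sigmabound}
 2\Big(\frac1\ell+\frac1\mu\Big)\Big(s-\frac{2\ell}{\mu}\Big)\le\frac{\sigma_s}{\ell}\le2\Big(\frac1\ell+\frac1\mu\Big)s .
\end{align}
If $\mu=0$, then $\sigma_s\sim s^2/2$ as $s\to\infty$.
\end{lemma}
\begin{proof}
The map $y\mapsto1+\sqrt{1+qy^2}$ is increasing and convex on $[0,\infty)$, and $\theta_1=2>\theta_0$. So the sequence increases. For $q<1$ the map has the fixed point $\theta_*=2/(1-q)=2(1+\ell/\mu)$, with derivative $\rho=2q/(1+q)$ there. By convexity, $0\le\theta_*-\theta_j\le\rho^j\theta_*$. Since $\sum_{j\ge1}\rho^j=2\ell/\mu$, we get \eqref{sigmabound}. For $q=1$ and $j\ge2$, we have $1\le\theta_j-\theta_{j-1}\le1+1/(2\theta_{j-1})$, so $\theta_j\sim j$.
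\end{proof}

\begin{theorem}\label{thm:limit}
If the linear scheme \eqref{linear} is stage-dissipative on $\cF(\mu,\ell)$, then
\begin{align}\label{limit}
 m\,\te\le\sigma_s/\ell .
\end{align}
If it is only dissipative and $\mu>0$, then $m\,\te\le2(1/\ell+1/\mu)s$.
\end{theorem}
\begin{proof}
We may assume $t_s>0$. The potential $F_v$ has margin $\eta=(1/\ell+1/\mu)^{-1}$ when $\mu>0$. Then \eqref{over} reads $t_s\ge\eta t_s^2/(2s)$, which is the second claim. We prove \eqref{limit} in two steps.

\emph{Step 1: constraints on the gaps.} Let $0=z_0<z_1<\dots<z_r$ be the distinct non-negative numbers among $t_0,\dots,t_s$, so that $r\le s$. Put $y_j:=\ell(z_j-z_{j-1})$. We show by induction that
\begin{align}\label{gamma}
 \Gamma_j(y):=\sum_{i=1}^{j-1}\big[(1-q)y_i^2-2y_i\big]+y_j^2-2y_j\le0,\qquad1\le j\le r .
\end{align}
Let $k$ be the first index with $t_k\ge z_j$. Then $t_0,\dots,t_{k-1}\le z_{j-1}$. With $\ell'=\ell$ and $\mu'=\mu$ in Lemma \ref{lem:hill}, so that $\eta=(1-q)\ell$, define
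\[
 h(t):=\sum_{i=1}^{j-1}h_{z_{i-1},z_i}(t)+\frac\ell2\max\{0,t-z_{j-1}\}^2 .
\]
Then $-\mu\le h''\le\ell$, and $h'$ vanishes at $t_0,\dots,t_{k-1}$. Put $\tilde F(x,u):=-v(x)u+v(x)^2h(u/v(x))$ where $v(x)\ne0$, and $\tilde F:=0$ elsewhere. This potential belongs to $\cF(\mu,\ell)$, and it produces the same stages $U^1,\dots,U^k$ as $F_v$.

We have $E_{\tilde F}[tv]=\|v\|^2\psi(t)$ with $\psi(t):=h(t)-t$. The stage energy law gives $\psi(t_k)\le0$. Moreover,
\[
 2\ell\,\psi(z_{j-1})=\sum_{i=1}^{j-1}\big[(1-q)y_i^2-2y_i\big]\le0 .
\]
For $j=1$ this sum is empty, and for $j>1$ it is at most $\Gamma_{j-1}(y)$. Since $\psi$ is convex on $[z_{j-1},t_k]$ and this interval contains $z_j$, we obtain $\Gamma_j(y)=2\ell\,\psi(z_j)\le0$.

\emph{Step 2: the best gaps.} By \eqref{theta}, $\theta_j^2-2\theta_j=q\theta_{j-1}^2$. Hence $\Gamma_j(\theta)=0$ for all $j$. Each $\Gamma_j$ is convex, so \eqref{gamma} implies
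\begin{align}\label{tangent}
 \sum_{i=1}^{j-1}b_i(y_i-\theta_i)+(\theta_j-1)(y_j-\theta_j)\le0,\qquad b_i:=(1-q)\theta_i-1 .
\end{align}
Define multipliers backwards, starting from $S_r:=0$, by
\[
 \xi_j:=\frac{1-S_jb_j}{\theta_j-1},\qquad S_{j-1}:=S_j+\xi_j,\qquad j=r,\dots,1 .
\]
We claim that $S_j\ge0$ and $S_jb_j\le1$ for $1\le j\le r$. This holds for $j=r$. If it holds for some $j\ge2$, then $\xi_j\ge0$ and $S_{j-1}\ge0$. Using $b_{j-1}\le b_j\le\theta_j-1$, we find
\[
 S_{j-1}b_{j-1}\le S_jb_j+\xi_jb_j\le S_jb_j+\xi_j(\theta_j-1)=1 .
\]
This proves the claim, so all $\xi_j$ are non-negative. Multiply \eqref{tangent} by $\xi_j$ and sum over $j$. The coefficient of $y_i-\theta_i$ is $S_ib_i+\xi_i(\theta_i-1)=1$. Therefore $\ell t_s\le\sum_{j\le r}y_j\le\sigma_r\le\sigma_s$.
\end{proof}

If $Lv=\lambda v$ with $0<\lambda\le\mu$, the same proof applies to the potential $-v(x)u-\frac\lambda2u^2$, with $(\mu,\ell)$ replaced by $(\mu-\lambda,\ell+\lambda)$. This covers the low modes of the Cahn-Hilliard equation. A consistent IERK or exponential method without stabilization has $\te=\tau$ on the mode with $Lv=0$. So Theorem \ref{thm:limit} also shows that step restrictions of the type found in \cite{QZZ} are necessary.

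\subsection{Optimal IERK methods}

Put
\[
 P:=L_\kappa+\frac{\sigma_s}{\tau}(-M)^{-1},\qquad B:=(\kappa-\ell)I+\frac{\sigma_s}{\tau}(-M)^{-1},
\]
so that $P=L+\ell I+B$. Starting from $w^{-1}:=0$, compute for $k=0,\dots,s-1$
\begin{align}\label{opt}
 p^k:=P^{-1}\nabla E_F(U^k),\qquad w^k:=\frac{p^k+q\theta_k(p^k+w^{k-1})}{\theta_{k+1}-1},\qquad U^{k+1}:=U^k-p^k-w^k .
\end{align}
Each stage needs one evaluation of $F'$ and one solve with the fixed matrix $I-\tau\sigma_s^{-1}ML_\kappa$. The storage does not grow with $s$.

The scheme \eqref{opt} is an IERK method. Write $U^{k+1}-U^k=-\sum_{j\le k}H_{kj}p^j$, with scalars $H_{kj}$. If all $p^j$ equal $p$, then $w^k=(\theta_{k+1}-1)p$ by induction, because $1+q\theta_k^2=(\theta_{k+1}-1)^2$. Hence
\begin{align}\label{rowsum}
 \sum_{j\le k}H_{kj}=\theta_{k+1}.
\end{align}
Summing the increments and multiplying by $-\tau\sigma_s^{-1}MP$ gives \eqref{ierk2} with
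\[
 \hat a_{ij}=\frac1{\sigma_s}\sum_{k=j}^{i-1}H_{kj},\qquad a_{i0}=\hat a_{i0}-\frac1{\sigma_s},\qquad a_{ij}=\hat a_{ij}\ \ (0<j<i),\qquad a_{ii}=\frac1{\sigma_s}.
\]
By \eqref{rowsum} the weights sum to $1$, so the method is of first order.

We write $\|d\|_P^2:=\inner{Pd,d}$, and similarly for $B$.

\begin{lemma}\label{lem:stage}
Let $F\in\cF(\mu,\ell)$ and $B\ge0$. For any states $u$ and $\bar u$, put $d=\bar u-u$, $p=P^{-1}\nabla E_F(u)$ and $\bar p=P^{-1}\nabla E_F(\bar u)$. Then
\[
 E_F[\bar u]-E_F[u]\le\tfrac12\|d+p\|_P^2-\tfrac12\|p\|_P^2-\tfrac q2\|d+p-\bar p\|_P^2-\tfrac{1-q}2\|d\|_B^2 .
\]
\end{lemma}
\begin{proof}
The function $\phi(u):=\frac\ell2u^2-F(u)$ satisfies $0\le\phi''\le\ell/q$. It therefore obeys the classical inequality \cite[Theorem 2.1.5]{Nes}
\[
 \phi(b)-\phi(a)-\phi'(a)(b-a)\ge\frac{q}{2\ell}|\phi'(b)-\phi'(a)|^2 .
\]
With $e:=\phi'(\bar u)-\phi'(u)$ and $L+\ell I=P-B$, this yields
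\begin{align}\label{cocoercive}
 E_F[\bar u]-E_F[u]\le\inner{Pp,d}+\tfrac12\|d\|_P^2-\tfrac12\|d\|_B^2-\frac q{2\ell}\|e\|^2 .
\end{align}
The vector $z:=d+p-\bar p$ satisfies $Pz=Bd+e$. Since $B+\ell I\le P$, the Cauchy-Schwarz inequality gives
\[
 \|z\|_P^2=\inner{Bd,z}+\inner{e,z}\le\big(\|d\|_B^2+\ell^{-1}\|e\|^2\big)^{1/2}\|z\|_P .
\]
Thus $\ell^{-1}\|e\|^2\ge\|z\|_P^2-\|d\|_B^2$. Insert this into \eqref{cocoercive} and complete the square.
\end{proof}

\begin{theorem}\label{thm:opt}
If $B\ge0$, then for all $F\in\cF(\mu,\ell)$ the method \eqref{opt} satisfies
\begin{align}\label{optlaw}
 E_F[U^j]-E_F[U^0]\le-\frac{1-q}2\sum_{k=0}^{j-1}\|U^{k+1}-U^k\|_B^2,\qquad1\le j\le s .
\end{align}
Its effective step is $\te=(1/\tau+m\kappa/\sigma_s)^{-1}$. In particular:
\begin{itemize}
\item[(i)] With $\kappa=\ell$ it is stage-dissipative for all $\tau$, $L$ and $M$, and $m\te\to\sigma_s/\ell$ as $\tau\to\infty$. If $\mu>0$, then also $\mathcal R^n\ge1-2\ell/(\mu s)$.
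\item[(ii)] With $M=-mI$ and $\kappa=\max\{0,\ell-\sigma_s/(m\tau)\}$ it is stage-dissipative for all $\tau$ and $L$, and
\[
 \te=\min\{\tau,\ \sigma_s/(m\ell)\}.
\]
\end{itemize}
Hence the bound \eqref{limit} is attained for every $s$, $\mu$ and $\ell$.
\end{theorem}
\begin{proof}
Put $d^k:=U^{k+1}-U^k=-p^k-w^k$, and define $p^s$ as in \eqref{opt}. Lemma \ref{lem:stage} gives
\[
 E_F[U^{k+1}]-E_F[U^k]\le\tfrac12\|w^k\|_P^2-\tfrac12\|p^k\|_P^2-\tfrac q2\|p^{k+1}+w^k\|_P^2-\tfrac{1-q}2\|d^k\|_B^2 .
\]
We have $w^0=p^0$. For $k\ge1$, the Cauchy-Schwarz inequality and $1+q\theta_k^2=(\theta_{k+1}-1)^2$ give
\[
 \|w^k\|_P^2\le\|p^k\|_P^2+q\|p^k+w^{k-1}\|_P^2 .
\]
Sum over $0\le k<j$. The term $\frac q2\|p^k+w^{k-1}\|_P^2$ from stage $k$ cancels the negative term from stage $k-1$. Dropping the last negative term gives \eqref{optlaw}.

For $F_v$, each $p^k$ equals $-v/(\kappa+\sigma_s/(m\tau))$. The formula for $\te$ then follows from \eqref{rowsum}. In both (i) and (ii) we have $B\ge0$. In (i), $B=\sigma_s\tau^{-1}(-M)^{-1}$ and $s\sum_k\|d^k\|_{-1}^2\ge\|U^s-U^0\|_{-1}^2$. So $\mathcal R^n\ge(1-q)\sigma_s/(2s)$, and \eqref{sigmabound} completes the proof.
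\end{proof}

By Theorem \ref{thm:limit}, no fixed $\kappa<\ell$ makes \eqref{opt} stage-dissipative for all $\tau$, $L$ and $M$. By Lemma \ref{lem:sigma}, giving up the energy law at the internal stages gains at most a bounded amount of time per step when $\mu>0$. The lemma also locates the source of the barrier. For convex potentials the optimal step grows like $s^2$, as for Chebyshev methods. Any fixed amount of nonconvexity reduces the growth to linear.

\subsection{Comparison with positive definite IERK methods}

Let $\mathbf d=(U^{k+1}-U^k)_{k=0}^{s-1}$ and $\mathbf G=(\nabla E_F(U^k))_{k=0}^{s-1}$. With the matrices \eqref{Dmat}, equation \eqref{ierk2} becomes the differential form of \cite{LWW},
\[
 \big[\tau^{-1}\DE\otimes(-M)^{-1}+(\DEI+\tfrac12I)\otimes L_\kappa\big]\mathbf d=-\mathbf G .
\]
For $F_v$ it gives
\begin{align}\label{teff}
 \te=\tau\,\mathbf 1^T\big[\DE+z(\DEI+\tfrac12I)\big]^{-1}\mathbf 1,\qquad z:=m\kappa\tau .
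\end{align}

\begin{proposition}\label{prop:psd}
If $\kappa>0$ and the symmetric parts of $\DE$ and $\DEI$ are positive semi-definite, then $m\te\le2s/\kappa$.
\end{proposition}
\begin{proof}
Let $Q:=(m\tau)^{-1}\DE+\kappa(\DEI+\frac12I)$ and $y:=Q^{-1}\mathbf 1$. Then
$m\te=\mathbf 1^Ty=y^TQy\ge\frac\kappa2|y|^2\ge\frac{\kappa}{2s}(m\te)^2$.
\end{proof}

For $\mu=\ell$ we have $4s-8\le\sigma_s\le4s$. For large $s$ the optimal method is thus four times as fast as any method certified by the criterion of \cite{LWW} with $\kappa\ge2\ell$. It remains twice as fast if that requirement is weakened to $\kappa\ge\ell$. Table \ref{tab} lists the first values.

\begin{table}[htb]\centering
\caption{Bounds on $m\ell\,\te$ for the Lipschitz class $\mu=\ell$.}\label{tab}
\vspace{2mm}
\begin{tabular}{l|cccccc}
\toprule
$s$&1&2&3&4&5&6\\
\midrule
Upper bound, positive definite methods with $\kappa\ge2\ell$&1&2&3&4&5&6\\
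Exact optimum $\sigma_s$, stage-dissipative methods&2&4.732&7.907&11.365&15.007&18.769\\
Upper bound, all dissipative methods&4&8&12&16&20&24\\
\bottomrule
\end{tabular}
\end{table}

Unlike a trace, formula \eqref{teff} reflects the accuracy of the method, so it can compare methods of different orders. The first-order method of \cite{LWW} with weight $\frac12$ has $1-\te/\tau=z/(2+z)$. Their second-order family IERK2-1, with $c_2=1$ and $a_{33}=a$, has
\[
 \DE=\begin{pmatrix}1&0\\1&2\end{pmatrix},\qquad \DEI+\tfrac12I=2a\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad 1-\frac{\te}{\tau}=\frac{2a^2z^2}{(1+az)(1+2az)} .
\]
This lag increases with $a$. It exceeds the first-order lag exactly when $(4a^2-3a)z>1$, which means never for $a=\frac12$ and for $z>\frac1{10}$ when $a=2$. These orderings agree qualitatively with the energy curves reported in \cite[Section 3.3]{LWW}, although \eqref{teff} describes only the drift problem.

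\section{Interface motion in phase field models}\label{sec:interface}

\subsection{A lower bound on the number of evaluations}

Let $F\in\cF(\mu,\ell)$ have margin $\eta$ on $\cI=[\alpha,\beta]$, where $\alpha<\beta$. Assume that, for some $\gamma>0$,
\begin{align}\label{gammaA}
 E_F[u]\ge\gamma\,|\{x:u(x)\in\cI\}|\quad\text{for all }u,
\end{align}
where $|\cdot|$ is the measure on $\Omega$. For a double-well potential, $\cI$ is an interval between the wells. Given a computation $u^0,\dots,u^N$, let $A$ be the \emph{swept set}. It consists of the points at which one of $u^0$, $u^N$ is at most $\alpha$ and the other is at least $\beta$. We consider two situations.
\begin{itemize}
\item[(S1)] The whole computation is a run of a sampling scheme from $u^0$ to $u^N$, with $N_F$ samples, and it satisfies \eqref{defect}. The number $\cE$ bounds $E_F[u^0]+\Lambda$ and the energy of every sample. We put $r:=1$.
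\item[(S2)] Each step is taken by a sampling scheme that is dissipative on $\cF(\mu,\ell)$ and has at most $s$ samples. We put $N_F:=sN$, $\cE:=E_F[u^0]$ and $r:=s$.
\end{itemize}
Any sequence of stage-dissipative steps satisfies (S1) with $\Lambda=0$ and $\cE=E_F[u^0]$, however many stages are used. In both situations the method and the step size may change from step to step. It does not matter how they were selected, provided that each step, with its parameters frozen, has the stated property.

Situation (S1) also covers multistep methods that sample $F'$ at the computed states and have a modified energy $E_F[u^k]+Q_k$, as in \cite{QWWX}. Here $Q_k\ge0$ depends on the states but not on $F$, and the modified energy is non-increasing for all $F\in\cF(\mu,\ell)$. One takes $\Lambda=Q_0$ and lets $\cE$ bound the energies of the starting values as well.

\begin{theorem}\label{thm:interface}
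Put $c:=\frac\eta2(\beta-\alpha)^2$. In both situations,
\begin{align}\label{swept}
 |A|\le\cE\Big(\frac rc+\sqrt{\frac{N_F}{\gamma c}}\,\Big).
\end{align}
\end{theorem}
\begin{proof}
We first find a function $\nu\ge0$ such that
\begin{align}\label{two}
 \frac cr\int_A\frac{\zd x}{1+\nu}\le\cE\qquad\text{and}\qquad\int_\Omega\nu\zd x\le\frac{N_F\,\cE}{r\gamma}.
\end{align}
In (S1), let $\nu(x)$ be the number of samples whose value at $x$ lies in $(\alpha,\beta)$. The first inequality follows from \eqref{forced} and $E_F[u^N]\ge0$. The second follows by applying \eqref{gammaA} to each sample.

In (S2), let $\nu(x)$ be the number of indices $0<k<N$ with $u^k(x)\in(\alpha,\beta)$. The second inequality again follows from \eqref{gammaA}. Applying Theorem \ref{thm:forced} to each step and summing gives
\[
 \cE\ge\frac\eta{2s}\int_\Omega\sum_{k=1}^N|\pi u^k-\pi u^{k-1}|^2\zd x .
\]
For $x\in A$, the sequence $\pi u^k(x)$ contains a passage from one endpoint of $\cI$ to the other whose intermediate values are all interior. This passage has at most $1+\nu(x)$ increments. So the sum is at least $(\beta-\alpha)^2/(1+\nu(x))$, which gives the first inequality.

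By \eqref{two} and the Cauchy-Schwarz inequality,
\[
 |A|^2\le\int_A\frac{\zd x}{1+\nu}\int_A(1+\nu)\zd x\le\frac{r\cE}{c}|A|+\frac{N_F\,\cE^2}{\gamma c}.
\]
Since $X^2\le aX+b$ implies $X\le a+\sqrt b$ for $a,b\ge0$, this proves \eqref{swept}.
\end{proof}

Now take $L=-\epsilon^2\Delta$, or a discretization of it. Let $W\in\cF(\ell,\ell)$, $\ell\ge2$, be a Lipschitz truncation of the standard double well, with
\[
 W(u)=\tfrac14(u^2-1)^2\ \text{ for }|u|\le1,\qquad W(u)\ge\tfrac14(|u|-1)^2\ \text{ for all }u .
\]
States with interfaces of bounded area and width $\epsilon$ have energy $O(\epsilon)$. The choices $M=-\epsilon^{-2}I$ and $M=\epsilon^{-1}\Delta$ (on functions of mean zero) give the Allen-Cahn and Cahn-Hilliard equations. In these scalings the interfaces move at speeds of order one, by mean curvature \cite{ESS} and by the Mullins-Sekerka law \cite{ABC} respectively.

\begin{corollary}\label{cor:frozen}
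Let $F=W$, $\mu=\ell$ and $\cI=[-\frac12,\frac12]$. In (S1) and (S2), for any mobility, grid and step sizes,
\begin{align}\label{numbers}
 |A|\le\cE\big(3r+5\sqrt{N_F}\big).
\end{align}
Suppose that $\cE=O(\epsilon)$ and $r=o(\epsilon^{-1})$ as $\epsilon\to0$. Then sweeping a fixed volume requires $N_F\ge C\epsilon^{-2}$ for some $C>0$. If $N_F=o(\epsilon^{-2})$, then $\|u^N-u^0\|\to0$.
\end{corollary}
\begin{proof}
On $\cI$ we have $-1\le W''\le-\frac14$ and $W\ge\frac9{64}$. So we can take $\ell'=\frac94$, $\mu'=1$, $c=\frac9{26}$ and $\gamma=\frac9{64}$ in \eqref{swept}. This gives \eqref{numbers} and the bound on $N_F$.

Both $u^0$ and $u^N$ have energy at most $\cE$. Hence each is within $L^2$ distance $2\sqrt\cE$ of its sign, where $\operatorname{sgn}0:=1$. The two signs differ only on $A\cup\{u^0\in\cI\}\cup\{u^N\in\cI\}$. Therefore $\|u^N-u^0\|\le4\sqrt\cE+2\sqrt{|A|+2\cE/\gamma}$, which tends to $0$.
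\end{proof}

Consider any dissipative sampling scheme with a bounded number of stages, run to a fixed final time with a mean step much larger than $\epsilon^2$. By the corollary, its solutions converge to a motionless interface. For convex splitting methods of any order that are dissipative for all concave explicit parts, the same conclusion follows from Theorem \ref{thm:interface}. One puts the convex part into $E_0$ and uses $F=-\frac12u^2$, which has margin $\frac12$ in $\cF(2,0)$.

\subsection{Optimality of the exponent}

Let $\Omega$ be a smooth domain in $\mathbb R^2$ or $\mathbb R^3$ contained in $\{|x|<D\}$, and impose $u=-1$ on $\partial\Omega$. Take $W(u)=(|u|-1)^2$ for $|u|\ge1$, so that $-1\le W''\le2$. For the Allen-Cahn equation, the stabilized Euler scheme with $\tau=\epsilon^2$ and $\kappa=2$ reads
\begin{align}\label{euler}
 (3-\epsilon^2\Delta)u^{k+1}=3u^k-W'(u^k).
\end{align}
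Testing with $u^{k+1}-u^k$ shows that it is stage-dissipative on $\cF(2,2)$. We use a discrete form of the classical travelling-wave comparison argument, cf.\ \cite{ESS}. Put
\[
 \varphi(z):=\tanh(z/\sqrt2),\qquad z_k:=\frac{R-|x|}{\epsilon}-\frac{k\epsilon}{8D},\qquad\psi_k:=\varphi(z_k).
\]

\begin{proposition}\label{prop:upper}
If $\epsilon\le D$ and $u^0\le\psi_0$, then the solution of \eqref{euler} satisfies $u^k\le\psi_k$ for all $k$. In particular, $u^k<-\frac12$ in $\Omega$ once $k\ge8D(R+\epsilon)\epsilon^{-2}$.
\end{proposition}
\begin{proof}
We have $\varphi''=W'(\varphi)$ and $|\varphi''|\le\sqrt2\varphi'$. The second property gives
$0\le\psi_k-\psi_{k+1}\le\frac{\epsilon}{4D}\varphi'(z_{k+1})$. Using $W''\ge-1$ and $\Delta|x|\ge1/D$, we find, in the weak sense,
\begin{align*}
 (3-\epsilon^2\Delta)\psi_{k+1}-3\psi_k+W'(\psi_k)
 &=-3(\psi_k-\psi_{k+1})+W'(\psi_k)-W'(\psi_{k+1})+\epsilon\varphi'(z_{k+1})\Delta|x|\\
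 &\ge-4(\psi_k-\psi_{k+1})+\frac\epsilon D\varphi'(z_{k+1})\ge0 .
\end{align*}
The map $u\mapsto3u-W'(u)$ is increasing, and $\psi_{k+1}>-1$ on $\partial\Omega$. The maximum principle and induction give $u^k\le\psi_k$. For the stated values of $k$ we have $z_k\le-1$, and $\varphi(-1)<-\frac12$.
\end{proof}

Suppose that $\Omega$ contains the closed ball of radius $R$ about the origin. Choose $u^0=-1+\chi(1+\psi_0)$, where $0\le\chi\le1$ is a fixed cut-off function equal to $1$ near that ball. Then $E_W[u^0]=O(\epsilon)$, and \eqref{euler} sweeps the ball of radius $R-\epsilon$ in $O(\epsilon^{-2})$ evaluations. Together with Corollary \ref{cor:frozen}, this shows that the least cost of shrinking a droplet by a stage-dissipative sampling scheme is of exact order $\epsilon^{-2}$.

\section{Concluding remarks}

A scheme that sees only the force cannot exclude a hill in the potential between its samples. If it guarantees energy decay on a whole class of potentials, it must release enough energy to climb that hill. The consequences proved here are as follows.
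\begin{itemize}
\item[(i)] For potentials strictly inside the class and a given number of samples, the realized dissipation rate grows at least linearly with the step size.
\item[(ii)] The largest effective step of a stage-dissipative linear scheme is $\sigma_s/(m\ell)$, and the IERK method \eqref{opt} attains it. For Lipschitz forces, each evaluation is asymptotically worth a time $4/(m\ell)$.
\item[(iii)] For these schemes, neither high order nor large or adaptive steps can bring the cost of interface motion below the order $\epsilon^{-2}$.
\end{itemize}
Several issues are not settled by this paper.
\begin{itemize}
\item[(a)] The upper bounds hold at every order, but the methods \eqref{opt} are of first order. We have not determined the optimum under a constraint on the order.
\item[(b)] If the energy law is required only at the end of the step, the optimum for $\mu>0$ is known here only up to an additive constant. The exponent in Corollary \ref{cor:frozen} has been shown to be attained only for the Allen-Cahn equation.
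\item[(c)] The barrier does not apply to schemes that use values of $F$, such as discrete gradient methods, line searches and exact minimizing movements. Nor does it apply to schemes that control only an auxiliary-variable energy, or whose stability relies on one particular potential. A faster method with a guaranteed energy law has to use a feature of this kind.
\end{itemize}

\end{document}
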